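# Langevin dynamics in spiked matrix models from any start: overlap at all times, recovery time, and cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Sen and Sur computed the overlap of Langevin dynamics with a planted spike from a warm start, letting first $N\to\infty$ and then $t\to\infty$. We approximate the whole trajectory, from warm or cold starts, by an explicit process that is Gaussian given one Gaussian variable. The Euclidean error is $N^{o(1)}$ up to any multiple of $\log N$. This yields the overlap at all large times and the exact recovery time from a cold start. We also prove cutoff, with explicit constants, at every non-critical temperature. This answers a question of Gheissari, Grant and Yu and removes their large-signal assumption. From an isotropic start we find the cutoff profile.

## 1. Setting and previous results

Let $J=J_N$ be a deterministic symmetric matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. We use coordinates in its eigenbasis. Write $x'=(x_2,\dots,x_N)$, $\sum'=\sum_{i\ge2}$ and $a_i=\lambda_1-\lambda_i$. Throughout we assume:

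**(A)** $\sup_N\|J\|<\infty$, the empirical spectral law converges to $\mu$, $\lambda_2\to d:=\max\operatorname{supp}\mu$, and $\lambda_1\to\Lambda$.

Fix a temperature $T>0$ and consider
$$dX_t=(J-\eta(X_t))X_t\,dt+\sqrt{2T}\,\Pi_{X_t}dB_t$$
in two models. The symbols $\alpha$ and $\kappa$ let us treat them together.

| model | space | $\eta(x)$ | $\Pi_x$ | $\alpha$ | $\kappa(z)$ |
|---|---|---|---|---|---|
| (Q) quartic | $\mathbb R^N$ | $\langle x,x\rangle/N$ | $I$ | $1$ | $z$ |
| (S) spherical | sphere of radius $\sqrt N$ | $\langle x,Jx\rangle/N+T(1-1/N)$ | $I-xx^\top/N$ | $0$ | $1$ |

The semigroup $P_t$ is reversible for
$$\pi=\pi_J\propto\exp\{(\tfrac12\langle x,Jx\rangle-\alpha|x|^4/(4N))/T\}\,dx.$$
For a unit vector $V$, put $R_t=\langle V,X_t\rangle/\sqrt N$ and $K_t=|X_t|^2/N$. Let $G(z)=\int(z-y)^{-1}\mu(dy)$.

The main example is $J=\theta VV^\top+J_0$, where $J_0$ is orthogonally invariant noise without outliers and $\theta G(d+)>1$. By [3], almost surely (A) holds with $\Lambda=G^{-1}(1/\theta)>d$, and $V_1^2\to-1/(\theta^2G'(\Lambda))$. Our results hold conditionally on $J$. GOE noise is normalized to have spectrum $[-2,2]$.

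**Best previous results.**

* Liang, Sen and Sur [1], building on [4], derived limiting equations for the overlap and autocorrelation on bounded time intervals. In model (Q) with GOE noise, $\theta>1$ and a warm start, they showed that
$$\lim_{t\to\infty}\lim_{N\to\infty}R_t^2/K_t=(1-\theta^{-2})\big(1-T/(1+\theta^2)\big)_+$$
for $T\neq1+\theta^2$. (Their $\beta$ is $1/(2T)$.) From a cold start this iterated limit is zero.
* Gheissari, Grant and Yu [2] studied (S) with Wigner noise, for $\theta$ above a threshold that depends on $\theta/T$. For $T>\theta$ they proved mixing in time $\Theta(\log N)$, with cutoff. For $T<\theta$ they found the exponential rate of the worst-case mixing time. They also showed that the *symmetric mixing time*, over initial laws invariant under $x_1\mapsto-x_1$, is $\Theta(\log N)$. They ask whether it has cutoff.
* Bodin and Macris [5] solved the zero-temperature flow on bounded time intervals.

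## 2. Results

Define
$$m(z)=\kappa(z)-TG(z),\qquad m_N(z)=\kappa(z)-\frac TN{\sum}'\frac1{z-\lambda_i},$$
$$z_*=\inf\{z>d:m(z)>0\},\qquad \gamma=\Lambda-z_*,\qquad \Delta=\Lambda-d\ge\gamma .$$
The recovery phase is $\gamma>0$. In this phase put $q=m(\Lambda)>0$ and $q_N=m_N(\lambda_1)$.

Fix an arbitrarily large constant $L$. An **admissible start** is one of the following.

* A point $x$ of the state space with $|x|^2\le LN$. We set $Y_0=x$ and $b=0$.
* The **isotropic start**. Here $Y_0\sim N(0,I)$, with $X_0=Y_0$ in (Q) and $X_0=\sqrt NY_0/|Y_0|$ in (S). We set $x=0$ and $b=1$.

Given a number $Z$, solve the linear system
$$\dot y_i=-2a_iy_i+2T\Phi\quad(i\ge2),\qquad \frac\alpha2\dot\Phi+\kappa(\lambda_1)\Phi=\frac{Z^2+\sum' y_i}N,\tag{1}$$
with $y_i(0)=x_i^2+b$, and with $\Phi_0=1$ in (Q). By linearity, $\Phi=\Phi^0+(Z^2/N)\Phi^1$ with $\Phi^0,\Phi^1$ deterministic.

If $\gamma\le0$, take $Z=x_1$. If $\gamma>0$, take
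$$Z=Y_1(0)+\int_0^\infty\!\sqrt{2T\Phi^0_s}\,dB_1(s)\sim N(x_1,\sigma^2),\qquad \sigma^2=b+\frac T{q_N}\Big(\alpha+\frac1N{\sum}'\frac{x_i^2+b}{a_i}\Big).\tag{2}$$
Define $\bar X_t=\bar Y_t/\sqrt{\Phi_t}$, where
$$\bar Y_1(t)=Z,\qquad \bar Y_i(t)=e^{-a_it}Y_i(0)+\int_0^te^{-a_i(t-s)}\sqrt{2T\Phi_s}\,dB_i(s)\quad(i\ge2).$$
Given $Z$, this is a Gaussian process with independent coordinates.

**Theorem 1 (trajectory).** There is a $Z$-measurable event $\Omega$ with $\mathbb P(\Omega)\to1$ such that, for all fixed $M,p<\infty$,
$$\Big\|\mathbf 1_\Omega\sup_{t\le M\log N}|X_t-\bar X_t|\Big\|_{L^p}\le N^{o(1)}.$$
Both statements hold uniformly over admissible starts.

For comparison, $|X_t|$ has order $\sqrt N$. The theorem gives the overlap and autocorrelation with error $N^{-1/2+o(1)}$; see (14).

Let $\omega_N$ be the finite positive measure determined by
$$\frac1{m_N(\lambda_1+s)}=1-\alpha+T\int\frac{\omega_N(du)}{u+s},\qquad\text{and put}\quad \mathcal L(t)=\int e^{-2ut}\omega_N(du).\tag{3}$$
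For $\gamma>0$, set $p_*=\kappa(z_*)+\alpha T$ and $c_*=(\kappa(\Lambda)+\alpha T)/(q^2p_*)$. Define two times by
$$\mathcal L(t_{\rm rec})=c_*/N,\qquad \mathcal L(2t_{\rm cut})=2(Tc_*/\gamma)^2N^{-3}.$$
By Lemma 5 below,
$$t_{\rm rec}\sim\frac{\log N}{2\gamma},\qquad t_{\rm cut}\sim\frac{3\log N}{4\gamma}.$$
In what follows, $g,g_0$ are independent standard Gaussians.

**Theorem 2 (overlap).** Suppose that $\Lambda>d$, that $V_1^2\to r$, and that
$$\lim_{\varepsilon\downarrow0}\limsup_N{\sum}'V_i^2\,\mathbf 1\{\lambda_i>d-\varepsilon\}=0.\tag{4}$$
Take any admissible starts and any $t=t_N\to\infty$, with no restriction on its growth.

1. If $\gamma\le0$, then $R_t^2/K_t\to0$ in probability.
2. If $\gamma>0$, then
$$R_t^2=rq\,\frac{Z^2}{Z^2+qN\Phi^0_t}+o_{\mathbb P}(1).$$
Moreover $R_t^2/K_t\to rq/\kappa(\Lambda)$ in probability if $\liminf x_1^2/N>0$, or if $\liminf t/\log N>1/(2\gamma)$.
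3. If $\gamma>0$ and the start is isotropic, then for fixed $s\in\mathbb R$,
$$(R^2,K)_{t_{\rm rec}+s}\Rightarrow\big(rq\,\ell,\ \kappa(z_*+\gamma\ell)\big),\qquad \ell=\frac{g_0^2}{g_0^2+e^{-2\gamma s}}.$$

Condition (4) holds in the main example. There the limiting spectral measure of $V$ has Stieltjes transform $G/(1-\theta G)$. This stays bounded as $z\downarrow d$, so the measure has no atom at $d$.

Let $\pi^\pm=\pi(\cdot\mid\pm x_1>0)$. Let $\mathsf d(t)$ be the supremum of $\|\nu P_t-\pi\|_{TV}$ over all initial laws $\nu$. Let $\mathsf d^{\rm sym}(t)$ be the supremum over laws invariant under $x_1\mapsto-x_1$.

**Theorem 3 (cutoff).**

1. Let $\gamma>0$ and $\tau_*=\max\{3/(4\gamma),1/\Delta\}$. Then $\mathsf d^{\rm sym}(\tau\log N)$ tends to $1$ for $\tau<\tau_*$ and to $0$ for $\tau>\tau_*$. For $\tau>\tau_*$ and any admissible start, the law of $X_{\tau\log N}$ is within $o(1)$ in total variation of $\mathbb P(Z>0)\pi^++\mathbb P(Z<0)\pi^-$.
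2. Let $\gamma<0$ and $\tau_*=1/(2|\gamma|)$. Then $\mathsf d(\tau\log N)$ tends to $1$ for $\tau<\tau_*$ and to $0$ for $\tau>\tau_*$.

**Theorem 4 (profile).** If $\gamma>0$ and the start is isotropic, then for fixed $s\in\mathbb R$,
$$\|\operatorname{Law}(X_{t_{\rm cut}+s})-\pi\|_{TV}\to\|\operatorname{Law}(g+e^{-2\gamma s}g_0^{-2})-\operatorname{Law}(g)\|_{TV}.$$

Thus, from an isotropic start, equilibration takes asymptotically $3/2$ times as long as recovery, whatever the noise spectrum.

**Comparison with [1] and [2].** For GOE noise and $\theta>1$ we have $\Lambda=\theta+1/\theta$, $r=1-\theta^{-2}$ and $q=\kappa(\Lambda)-T/\theta$. If $T\le\kappa(2)$, then $z_*=2$. Otherwise $z_*=T+1/T$ in (S) and $z_*=T/\sqrt{T-1}$ in (Q).

Theorem 2 therefore recovers the formula of [1]. It extends that formula to joint limits, cold starts, general spectra and the critical temperature.

In (S), $\gamma>0$ is equivalent to $T<\theta$. So Theorem 3 answers the question of [2] and gives both mixing constants for every $\theta>1$.

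We do not treat mixing at $\gamma=0$, or the other confining potentials allowed in the bounded-time theorem of [1].

**Sources of ideas.** The exponential change of variables that linearizes the limiting equations comes from [6, 4] and is used in [1]. We apply it at finite $N$. Escape followed by local convexity is the strategy of [2]. Comparison with moving Gibbs measures is in the spirit of Yau's relative entropy method [7].

**Notation.** Fix $M$. For deterministic $\Psi$, we write $\Xi\prec\Psi$ if $\|\Xi\|_p\le N^{o(1)}\Psi$ for every fixed $p$, uniformly in admissible starts, coordinates, and times at most $M\log N$. We write $\Xi\prec_\Omega\Psi$ if $\mathbf 1_\Omega\Xi\prec\Psi$. The constants $c,C$ do not depend on $N$, which is always large.

## 3. Preliminaries

**Norm bound.** In (Q), let $k_t=\|K_t\|_p$ with $1\le p\le N$. Itô's formula and Jensen's inequality give $\dot k\le2\|J\|k-2k^2+6T$. So there is a constant $L_0$ such that $k_t\le\max(k_0,L_0)$ for all $t$, and $k_t\le L_0$ for $t\ge1$.

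In particular, $|X_t|\prec\sqrt N$. Take $L\ge\max(1,2L_0)$. Then, from any initial law, $X_t$ is an admissible point with probability at least $1-2^{-N}$ for each $t\ge1$.

**A symmetric operator.** Consider vectors $\mathbf w=(w_2,\dots,w_N)$, with an extra coordinate $w_*$ in (Q). Use the Hilbert norm $\|\mathbf w\|^2=N^{-1}\sum' w_i^2+\alpha Tw_*^2$. Let $\mathbf e=\mathbf 1$ in (S) and $\mathbf e=(0,\dots,0,1/T)$ in (Q). Define
$$(H\mathbf w)_i=a_iw_i-T\langle\mathbf e,\mathbf w\rangle,\qquad\text{and in (Q)}\quad (H\mathbf w)_*=\lambda_1w_*-N^{-1}{\sum}'w_i.$$
Then $H$ is self-adjoint, $\|H\|\le C$, and $e^{-2Ht}$ has nonnegative entries. Solving $(H+s)\mathbf w=\mathbf e$ shows that the spectral measure $\omega_N$ of $H$ at $\mathbf e$ satisfies (3).

Let $\mathbf y=(y_i)$, with $y_*=\Phi$ in (Q). System (1) becomes
$$\dot{\mathbf y}=-2H\mathbf y+2T\mathbf e\,Z^2/N,\qquad \Phi=\langle\mathbf e,\mathbf y\rangle+(1-\alpha)Z^2/N.\tag{5}$$

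**Lemma 5.** The operator $H$ has exactly one eigenvalue below $a_2$. It equals $\gamma_N=\lambda_1-z_N$, where $z_N$ is the root of $m_N$ in $(\lambda_2,\infty)$, and $\gamma_N\to\gamma$.

Also $\omega_N$ converges weakly to a measure $\omega$ with $\min\operatorname{supp}\omega=\gamma$. If $z_*>d$, then $\gamma$ is an atom of $\omega$. For each $\varepsilon>0$, large $N$, and all $t\ge0$,
$$c_\varepsilon e^{-2(\gamma+\varepsilon)t}\le\mathcal L(t)\le Ce^{-2\gamma_Nt}.\tag{6}$$
If $t=t_N\to\infty$, then $e^{-2ut}\omega_N(du)/\mathcal L(t)\Rightarrow\delta_\gamma$.

*Proof.* An eigenvector with eigenvalue $u<a_2$ has $w_i=T\langle\mathbf e,\mathbf w\rangle/(a_i-u)$. It exists exactly when $m_N(\lambda_1-u)=0$. On $(\lambda_2,\infty)$, the function $m_N$ increases strictly from $-\infty$ to positive values. It converges to the strictly increasing function $m$ on $(d,\infty)$. Hence $z_N\to z_*$.

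By (3), $\omega_N$ converges to a nonzero measure $\omega$ on $[\gamma,\infty)$, which satisfies (3) with $m$ and $\Lambda$. If $z_*>d$, then $1/m$ has a pole at $z_*$, which gives the atom. Suppose $z_*=d$ and $\gamma\notin\operatorname{supp}\omega$. Then $1/m$ extends analytically across $d$, with positive values on the real axis. So $G$ extends with real values, which contradicts $d\in\operatorname{supp}\mu$.

Thus $\omega_N((-\infty,\gamma+\varepsilon))\ge c_\varepsilon$, which gives (6). The last claim follows from (6). ∎

Put $\psi(t)=e^{-2Ht}\mathbf e$ and
$$\mathcal Ru(t)=(1-\alpha)u(t)+2T\int_0^t\mathcal L(t-s)u(s)\,ds.$$
Then
$$\Phi^0_t=\langle\psi(t),\mathbf y(0)\rangle,\qquad\Phi^1=\mathcal R1,\qquad\psi_i(t)=(1-\alpha)e^{-2a_it}+2T\int_0^te^{-2a_i(t-s)}\mathcal L(s)\,ds.\tag{7}$$
We obtain
$$\psi_i(t),\ \Phi_t^0,\ \alpha|\dot\Phi^0_t|\le C(1+t)^2e^{-2\gamma_Nt},\qquad \Phi^0_t\ge c\,\Phi^0_0\mathcal L(t),\qquad\Phi_t\ge c\,\Phi_0\mathcal L(t).\tag{8}$$
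The upper bounds follow from (1), (6), (7) and $a_i>\gamma_N$. In (Q), the lower bounds follow from $\Phi^0_t\ge T\psi_*(t)=T\mathcal L(t)$. In (S), $\log\mathcal L$ is $C$-Lipschitz, so (7) gives $\psi_i,\Phi^1\ge c\mathcal L$.

Suppose $\gamma>0$. Then (3) at $s=0$ gives
$$0\le1/q_N-\Phi^1_t\le Ce^{-2\gamma_Nt}.\tag{9}$$
Integrating (1) over $[0,\infty)$ with $Z=0$ gives the variance formula in (2).

For the isotropic start, $\sigma^2\to(\kappa(\Lambda)+\alpha T)/q=c_*qp_*$. Also $\mathbf y(0)=\mathbf 1=(\kappa(\lambda_1-H)+\alpha T)\mathbf e$, and $p_*>0$ because $\kappa(z_*)\ge0$. So for $t=t_N\to\infty$ and fixed $s$, Lemma 5 gives
$$\Phi^0_t\sim p_*\mathcal L(t),\quad\dot\Phi_t^0\sim-2\gamma\Phi_t^0,\quad\|He^{-2Ht}\mathbf 1\|^2\sim\gamma^2p_*^2\mathcal L(2t),\quad\mathcal L(t+s)\sim e^{-2\gamma s}\mathcal L(t).\tag{10}$$

**The event $\Omega$.** Put
$$\rho=(1+x_1^2)/N,\qquad w_t=e^{-2\gamma t}+\rho.$$
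If $\gamma\le0$, let $\Omega$ be the whole space. If $\gamma>0$, let $\Omega=\{Z^2/N\ge\rho/\log N\}$.

By (2), $\sigma^2\le C$, and $\sigma^2\ge c$ whenever $x_1^2\le N/2$. So $\mathbb P(\Omega)\to1$ uniformly: use the bounded density of $Z$ if $|x_1|\le(\log N)^{1/4}$, and Chebyshev's inequality otherwise.

On $\Omega$ we have $\Phi_0\ge1/(2\log N)$. Also $\Phi^1_t\ge c$ for $t\ge1$, while $w_t\le Ce^{-2\gamma t}$ if $t\le1$ or $\gamma\le0$. With (6) and (8), this gives
$$\Phi_t\ge N^{-o(1)}w_t\quad\text{on }\Omega,\qquad t\le M\log N.\tag{11}$$

## 4. Proof of Theorem 1

**Step 1: linearization.** In (Q), set $F_t=\exp(2\int_0^t(K_s-\lambda_1)ds)$ and $Y=\sqrt FX$. Then
$$dY_i=-a_iY_i\,dt+\sqrt{2TF}\,dB_i,\qquad \tfrac\alpha2\dot F+\kappa(\lambda_1)F=|Y|^2/N.$$
In (S), define $Y$ by these equations, so that $F=|Y|^2/N$. The SDE has Lipschitz coefficients. Its solution never vanishes, because $\log|Y|$ has bounded drift and volatility. Itô's formula shows that $X=Y/\sqrt F$ solves (S).

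The vector $(Y_i^2)_{i\ge2}$, with $F$ appended in (Q), satisfies (5) with $Y_1(t)^2$ in place of $Z^2$, plus a martingale. Duhamel's formula gives
$$F=\Phi^0+\mathcal R[Y_1^2/N]+E,\tag{12}$$
where
$$E_t=\frac1N{\sum}'\psi_i(t)\big(Y_i(0)^2-x_i^2-b\big)+\frac{2\sqrt{2T}}N{\sum}'\int_0^t\psi_i(t-s)\sqrt{F_s}\,Y_i(s)\,dB_i(s).$$

**Step 2: a priori bounds.** Fix $p\ge2$ and $\varepsilon\in(0,1/2)$, and put $\hat w_t=w_t+N^{\varepsilon-1}$. For $s\le t$,
$$e^{-2\gamma(t-s)}\hat w_s\le C\hat w_t,\qquad \hat w_s/N\le CN^{-\varepsilon}\hat w_t.$$
The first inequality also holds for $w$. Powers of $1+t$ and the factor $e^{|\gamma_N-\gamma|t}$ are $N^{o(1)}$. Hence $\mathcal R\hat w\prec\hat w$ and $\mathcal Rw\prec w$.

Let $S=\sup_{t\le M\log N}\|F_t\|_p/\hat w_t$. This is finite, because the drift and volatility of $F+|Y|^2$ are bounded by $C_N(F+|Y|^2)$.

Put $Q=|Y'|^2/N$. For fixed $t$, apply the dimension-free Burkholder–Davis–Gundy (BDG) inequality and then Minkowski's inequality:
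$$\|Q_t\|_p\le Ce^{-2a_2t}+C\int_0^te^{-2a_2(t-s)}\|F_s\|_p\,ds\le N^{o(1)}(1+S)\hat w_t,$$
$$\|Y_1(t)^2/N\|_p\le C\rho+\frac CN\int_0^t\|F_s\|_p\,ds\le(C+N^{-\varepsilon+o(1)}S)\hat w_t,$$
$$\|E_t\|_p^2\le N^{-1+o(1)}\Big(e^{-4\gamma t}+\int_0^te^{-4\gamma(t-s)}\|F_s\|_p\|Q_s\|_p\,ds\Big)\le N^{-1+o(1)}(1+S)^2\hat w_t^2.$$
By (12), $S\le N^{o(1)}(1+N^{-\varepsilon}S)$, so $S\le N^{o(1)}$. Since $\hat w\le2N^\varepsilon w$ and $\varepsilon$ is arbitrary,
$$F_t\prec w_t,\qquad E_t\prec N^{-1/2}w_t.$$

**Step 3: the top coordinate.** We claim that $Y_1(t)-Z\prec\sqrt{w_t}$. For $\gamma\le0$ this follows from BDG, since $w$ is nondecreasing and at least $1$.

Let $\gamma>0$. Then $F\prec1$, so $Y_1^2/N\prec\rho$ and $U:=\mathcal R[Y_1^2/N]\prec\rho$. Since $U\ge0$, (12) gives
$$|\sqrt F-\sqrt{\Phi^0}|\le\sqrt U+\min\big(|E|^{1/2},\,|E|/\sqrt{\Phi^0}\big).$$
If $e^{-2\gamma t}\le2\rho$, the first entry of the minimum is $\prec\sqrt\rho$. Otherwise $\rho<1/2$, so $\Phi_0^0\ge1/2$, and (8) gives $\Phi^0_t\ge N^{-o(1)}w_t$. The second entry is then $\prec\sqrt{w_t/N}\le C\sqrt\rho$.

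Therefore
$$Y_1(t)-Z=\sqrt{2T}\int_0^t(\sqrt F-\sqrt{\Phi^0})\,dB_1-\int_t^\infty\sqrt{2T\Phi^0}\,dB_1\prec\sqrt\rho+e^{-\gamma t},$$
which proves the claim.

**Step 4: conclusion.** Since $Z\prec\sqrt{N\rho}$, Step 3 gives $(Y_1(t)^2-Z^2)/N\prec N^{-1/2}w_t$. By (7) and (12),
$$F_t-\Phi_t=\mathcal R[(Y_1^2-Z^2)/N](t)+E_t\prec N^{-1/2}w_t.$$
By (11), $\sqrt{F_t}-\sqrt{\Phi_t}\prec_\Omega\sqrt{w_t/N}$.

Enlarge the filtration at time zero by the whole path of $B_1$. Then $B'$ is still a Brownian motion, and $\mathbf 1_\Omega(\sqrt F-\sqrt\Phi)$ is adapted. BDG gives $|Y'_t-\bar Y_t'|\prec_\Omega\sqrt{w_t}$. Together with Step 3, this shows that
$$X_t-\bar X_t=\frac{Y_t-\bar Y_t+(\sqrt{\Phi_t}-\sqrt{F_t})X_t}{\sqrt{\Phi_t}}$$
has norm $\prec_\Omega1$.

Finally, the defining equations and (11) show that the increments of $X$ and $\mathbf 1_\Omega\bar X$ are $\prec N^C|t-s|^{1/2}$. Take a grid of mesh $N^{-2C-2}$. Kolmogorov's criterion bounds the oscillation on each cell. A maximum over polynomially many points or cells costs a factor $N^{O(1/p)}$ in $L^p$. Since $p$ is arbitrary, the theorem follows. ∎

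**Observables.** For $i\ge2$, the variance $v_i(t)$ of $\bar X_i(t)$ given $Z$ satisfies
$$v_i(t)\Phi_t=be^{-2a_it}+2T\int_0^te^{-2a_i(t-s)}\Phi_s\,ds.\tag{13}$$
Hence $v_i\prec_\Omega1$. Theorem 1 and conditional independence give, for any deterministic unit vector $V$,
$$R_t-\frac{V_1Z+\sum' V_ie^{-a_it}x_i}{\sqrt{N\Phi_t}}\prec_\Omega N^{-1/2},\qquad \frac{\langle X_t,X_s\rangle-\mathbb E[\langle\bar X_t,\bar X_s\rangle\mid Z]}N\prec_\Omega N^{-1/2}.\tag{14}$$
In particular, $K_t=\bar K_t+o_{\mathbb P}(1)$, where
$$\bar K=\frac{Z^2+\sum'y_i}{N\Phi}=\kappa\Big(\lambda_1+\frac{\dot\Phi}{2\Phi}\Big).$$

## 5. Proof of Theorem 2

First let $t\le M\log N$. Split the coordinates $i\ge2$ into two groups.

* Those with $\lambda_i>d-\varepsilon$ contribute negligibly to $R_t$ as $\varepsilon\downarrow0$. This follows from (4), Cauchy–Schwarz and tightness of $K_t$.
* By (14), the others contribute at most $Ce^{-(\Delta+\varepsilon-o(1))t}/\sqrt{\Phi_t}+o_{\mathbb P}(1)$. This tends to zero by (6) and (8), because $\Delta\ge\gamma$ and $\Phi_0\to1$ in probability.

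Hence
$$R_t^2=\frac{rZ^2}{N\Phi^0_t+Z^2\Phi^1_t}+o_{\mathbb P}(1).$$

If $\gamma\le0$, then $z_*\ge\Lambda>d$, so $\omega$ has an atom at $\gamma\le0$. Fatou's lemma gives $\Phi^1_t\to\infty$, so $R_t\to0$. In (Q), system (1) gives $\frac d{dt}\bar K\ge T-2\|J\|\bar K-2\bar K^2$. So $\bar K_t\ge c$ for $t\ge1$. This proves part 1.

If $\gamma>0$, then $\Phi^1_t\to1/q$ by (9), which gives the formula in part 2. Under either additional hypothesis, (8) shows that $\Phi^0_t$ and $\alpha\dot\Phi^0_t$ are $o_{\mathbb P}(Z^2/N)$. Also $\dot\Phi^1_t=2T\mathcal L(t)\to0$. So $R_t^2\to rq$ and $K_t\to\kappa(\Lambda)$.

For part 3, take $t=t_{\rm rec}+s$. Then (10) gives $qN\Phi_t^0/\sigma^2\to e^{-2\gamma s}$. With $g_0=Z/\sigma$, it also gives $\dot\Phi_t/(2\Phi_t)=-\gamma(1-\ell)+o_{\mathbb P}(1)$. This proves part 3.

Finally, take $M$ large, with $M>1/\gamma$ if $\gamma>0$, and let $t>M\log N$. Apply the Markov property at time $t-\frac M2\log N$, when the state is admissible with probability $1-o(1)$. The limits above hold along every sequence of admissible starts, and hence uniformly. So they hold at time $t$. The fraction in part 2 tends to $1$ by (8). ∎

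## 6. Three lemmas for mixing

Let $\tilde J$ be diagonal, with top entry $\tilde\lambda_1$ and gaps $\tilde a_i>0$ for $i\ge2$. Let $\mathsf G_{\tilde J}$ be the law of $(k,x')$, where
$$k=\kappa(\tilde\lambda_1)+\alpha\sqrt{2T/N}\,g_*,\qquad x_i=\sqrt{T/\tilde a_i}\,g_i,$$
and the $g$'s are independent standard Gaussians.

**Lemma 6.** Let $\gamma>0$ and $\|\tilde J-J\|\to0$. Under $\pi_{\tilde J}$, the sign of $x_1$ is uniform and independent of $(|x|^2/N,x')$. The density of this pair with respect to $\mathsf G_{\tilde J}$ tends to $1$ in $L^{3/2}(\mathsf G_{\tilde J})$.

*Proof.* The first claim is symmetry. Put $\hat q=k-|x'|^2/N$. Eliminating $x_1=\pm\sqrt{N\hat q}$ and completing the square shows that the density is proportional to $\hat q^{-1/2}\mathbf 1_{\hat q>0}$.

Under $\mathsf G_{\tilde J}$, we have $\hat q\to q$ in probability and $\mathbb P(\hat q<q/2)\le e^{-cN}$. The density of $\hat q$ is at most $CN$, because $x_2^2+x_3^2$ has bounded density. So $\mathbb E[\hat q^{-7/8};\hat q>0]\le CN$. Hölder's inequality gives $\mathbb E[\hat q^{-3/4};0<\hat q<q/2]\to0$. On $\{\hat q\ge q/2\}$, use bounded convergence. ∎

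Call a sequence of random points $X$ **regular** if, in probability, $\eta(X)\to\max(\Lambda,z_*)$ and, when $\gamma>0$, also $X_1^2/N\to q$.

**Lemma 7.** Let $\gamma\ne0$ and $\delta>0$. Let $X,\tilde X$ be solutions whose initial laws can be coupled so that $\mathbb P(|X_0-\tilde X_0|>N^\varepsilon)\to0$ for every $\varepsilon>0$. Suppose that $X_{t_N}$ is regular for every sequence $t_N\in[0,\delta\log N]$. Then the total variation distance between their laws at time $\delta\log N$ tends to $0$.

*Proof.* Drive both solutions by the same Brownian motion, independent of the initial pair. Put $D=X-\tilde X$, $\hat X=(X+\tilde X)/2$ and $\hat\eta=(\eta(X)+\eta(\tilde X))/2$. The drift of $|D|^2$ is $-2\mathcal Q+2T\|\Pi_X-\Pi_{\tilde X}\|_{HS}^2$, where
$$\mathcal Q={\sum}'a_iD_i^2+\frac2N\langle D,\hat X\rangle^2+(\hat\eta-\lambda_1)|D|^2.$$
In (S) the middle term vanishes. We always have $\|\Pi_X-\Pi_{\tilde X}\|_{HS}^2\le2|D|^2/N$ and $\mathcal Q\ge-C|D|^2$.

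Let $\mathcal U$ be the set where $|\eta(x)-\max(\Lambda,z_*)|\le\varepsilon_0$ and, if $\gamma>0$, $x_1^2\ge qN/2$. For small $\varepsilon_0$, we claim that $\mathcal Q\ge c|D|^2$ when $X\in\mathcal U$ and $|D|\le N^{1/4}$. In that case $\hat\eta=\eta(X)+o(1)$, which settles $\gamma<0$. For $\gamma>0$, we have $a_2\ge c$ and
$$c\sqrt N|D_1|\le|\hat X_1D_1|\le|\langle D,\hat X\rangle|+C\sqrt N|D'|.$$
So the first two terms of $\mathcal Q$ sum to at least $c|D|^2$, with $c$ independent of $\varepsilon_0\le1$. The claim follows.

Let $I_t$ be the time that $X$ spends outside $\mathcal U$ up to time $t$. Stop when $|D|\ge N^{1/4}$. The stopped process $|D_t|^2e^{ct-CI_t}$ is a nonnegative supermartingale. By regularity, $\mathbb EI_{\delta\log N}=o(\log N)$.

Fix $\varepsilon\in(0,1/2)$. By the maximal inequality, with probability $1-o(1)$ we have $|D_t|^2\le N^\varepsilon e^{-ct}$ until stopping or time $\delta\log N$. So stopping does not occur. Taking $\varepsilon$ small shows that $D_{\delta\log N-1}\to0$ in probability.

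Both diffusions have Bakry–Émery curvature at least $-2\|J\|$. The reverse local Poincaré inequality [8, Theorem 4.7.2] therefore gives $|\nabla P_1\varphi|\le C\|\varphi\|_\infty$, with $C$ depending only on $T$ and the curvature bound. Thus $\|P_1(x,\cdot)-P_1(\tilde x,\cdot)\|_{TV}\le C|x-\tilde x|$, which finishes the proof. ∎

For $t>0$, let $g_2,\dots,g_N$ be the coordinates of $\bar X'_t$, standardized conditionally on $Z$. They are i.i.d. standard Gaussians, independent of $Z$. Define a vector $\Gamma$ and an error $\mathrm{err}_t$ as follows.

* If $\gamma>0$: $\Gamma_1=\operatorname{sgn}(Z)\sqrt{Nq_N}$, $\Gamma_i=\sqrt{T/a_i}\,g_i$, and $\mathrm{err}_t=N^{3/2}e^{-2\gamma t}+Ne^{-\Delta t}$.
* If $\gamma<0$: $\Gamma_1=0$, $\Gamma_i=\sqrt{T/(z_N-\lambda_i)}\,g_i$, and $\mathrm{err}_t=\sqrt Ne^{\gamma t}$.

**Lemma 8.** If $\gamma\neq0$, then $|X_t-\Gamma|\prec_\Omega1+\mathrm{err}_t$. In particular, $X_t$ is regular if $t\le M\log N$ and $\mathrm{err}_t\le N^{1/2-c}$.

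*Proof.* Let $\gamma>0$ and $\Phi_\infty=Z^2/(Nq_N)$. By (8), (9) and (11), $\Phi_s-\Phi_\infty\prec e^{-2\gamma s}$ and $1/\Phi_t\prec_\Omega N$. With (13), this gives
$$v_i(t)-T/a_i\prec_\Omega Ne^{-2\gamma t},\qquad q_N-\frac{\bar X_1(t)^2}N=q_N\frac{\Phi_t-\Phi_\infty}{\Phi_t}\prec_\Omega Ne^{-2\gamma t}.\tag{15}$$
The conditional mean of $\bar X'_t$ has norm at most $|x|e^{-a_2t}/\sqrt{\Phi_t}\prec_\Omega Ne^{-\Delta t}$.

Let $\gamma<0$. All eigenvalues of $H$ other than $\gamma_N$ are nonnegative. So $\mathcal L(t)$ is a bounded multiple of $e^{-2\gamma_Nt}$, plus $O(1)$. By (7), $\Phi_t=\phi_Ne^{-2\gamma_Nt}+O(1+t)$ with $\phi_N=O(1)$. Then (13) gives
$$v_i\Phi_t=\frac{T\Phi_t}{z_N-\lambda_i}+O((1+t)^2).$$
By (11), the variances are within $N^{o(1)}e^{2\gamma t}$ of those of $\Gamma$. The mean of $\bar X_t$ has norm $\prec\sqrt Ne^{\gamma t}$.

In both cases Theorem 1 gives the stated bound. For regularity, put $z=\max(\Lambda,z_*)$. The law of large numbers gives $|\Gamma|^2/N\to\kappa(z)$ and $\langle\Gamma,(z-J)\Gamma\rangle/N\to T$. So $\Gamma$ is regular, and so is any point at distance $o(\sqrt N)$ from it. ∎

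## 7. Proof of Theorem 3

**Upper bounds.** After one unit of time the state is admissible with probability $1-o(1)$, and symmetry of the law is preserved. So it suffices to treat admissible starts. Let $t_0=\tau_*\log N$ and $u=\delta\log N$, with $\delta>0$ arbitrary. By Lemma 8, $|X_{t_0}-\Gamma|\prec_\Omega1$, and $X$ is regular on $[t_0,t_0+u]$.

If $\gamma<0$, the law of $\Gamma$ does not depend on the start. Lemma 7 gives $\|P_{t_0+u}(x,\cdot)-P_{t_0+u}(\tilde x,\cdot)\|_{TV}\to0$, uniformly over admissible $x,\tilde x$. Now integrate $\tilde x$ against $\pi$.

If $\gamma>0$, Lemma 6 couples $\Gamma$ within distance $O_{\mathbb P}(1)$ of a sample from
$$\hat\pi=\mathbb P(Z>0)\pi^++\mathbb P(Z<0)\pi^-.$$
By Lemma 7, the law of $X_{t_0+u}$ is within $o(1)$ of $\hat\pi P_u$.

A sample from $\pi^\pm$ has $\pm x_1\ge c\sqrt N$ with probability $1-o(1)$. From such a start, Theorem 1 shows that $X_1(u)$ has the same sign with probability $1-o(1)$. Since $\pi^+P_u+\pi^-P_u=\pi^++\pi^-$, it follows that $\|\pi^\pm P_u-\pi^\pm\|_{TV}\to0$. This proves convergence to $\hat\pi$. For a symmetric initial law, the weights average to $1/2$ by (2).

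**Lower bound for $\gamma<0$.** By stationarity and Lemma 8 at time $t_0$, we have $|x_1|\le N^{o(1)}$ in probability under $\pi$. From $x=(\sqrt N,0,\dots,0)$ and for $\tau<\tau_*$, Theorem 1 gives $X_1(\tau\log N)\ge N^{1/2-|\gamma|\tau-o(1)}$ in probability. The exponent is positive, so the distance tends to $1$.

**Lower bound for $\gamma>0$.** The distance is nonincreasing in time, so we may assume $1/(2\gamma)<\tau<\tau_*$. Start from the uniform law on the two points $(\pm1,1,\dots,1)$, and let $t=\tau\log N$. Then $\Phi_t=N^{-1+o(1)}$ in probability. At least one of the following cases applies.

*Case $\tau<1/\Delta$.* Take the unit vector $V\propto(0,e^{-a_2t},\dots,e^{-a_Nt})$. Since $d\in\operatorname{supp}\mu$, we have $\sum'e^{-2a_it}\ge N^{1-2\Delta\tau-o(1)}$. By (14), $\langle V,X_t\rangle\ge N^{1-\Delta\tau-o(1)}$ in probability. Under $\pi$ this statistic is tight, by Lemma 6.

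*Case $\tau<3/(4\gamma)$.* By (6), (8) and (9), $\Phi_t-\Phi_\infty\ge N^{-2\gamma\tau-o(1)}$ in probability. By (15) and Theorem 1, $q_N-X_1(t)^2/N\ge N^{1-2\gamma\tau-o(1)}$. Under $\pi$ this statistic is $O_{\mathbb P}(N^{-1/2})$, by Lemma 6, and $1-2\gamma\tau>-1/2$.

In either case the distance tends to $1$. ∎

## 8. Proof of Theorem 4

Let $t_1=t_{\rm cut}+s$ and $t_0=t_1-(\log N)/(20\gamma)$. Write $Z=\sigma g_0$. We prove estimates for each fixed $g_0\ne0$. They pass to mixtures over $g_0$ by dominated convergence, since probabilities and total variation distances are bounded.

**Step 1: moving Gibbs measures.** Here $v_i=y_i/\Phi$ for $i\ge2$. Put $v_1=Z^2/\Phi$ and define a diagonal matrix $h=h(t)$ by
$$h_1=\frac{\dot\Phi}{2\Phi},\qquad h_i=a_i+h_1-\frac T{v_i}\quad(i\ge2).$$
By (1),
$$\dot v_i=-2h_iv_i\quad(i\ge1),\qquad \frac1N\sum_{i\ge1}v_i=\kappa(\lambda_1+h_1).\tag{16}$$
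By (5),
$$\dot{\mathbf y}=-2He^{-2Ht}\mathbf 1+(2TZ^2/N)\psi(t).\tag{17}$$
So $|\dot\Phi|\le Ce^{-2\gamma_Nt}$. For fixed $g_0$, the calculation giving (15) is deterministic. Hence, on $[t_0,t_1]$,
$$\|h\|\le N^{1+o(1)}e^{-2\gamma t}\le N^{-2/5+o(1)}.$$

Let $\nu_t=\pi_{J+h(t)}$, which depends on $g_0^2$, and let $\bar\nu_t$ be its average over $g_0$. The gaps of $J+h$ are $T/v_i$. So under $\mathsf G_{J+h}$, the vector $x'$ has the conditional law of $\bar X_t'$. By (16), also $Nk-|x'|^2=v_1+O_{\mathbb P}(\sqrt N)$.

The sign of $Z$ is uniform and independent of $(Z^2,\bar X')$. Lemma 6 therefore couples $\bar X_{t_0}$ within distance $O_{\mathbb P}(1)$ of a sample from $\bar\nu_{t_0}$. By Lemma 8, $X$ is regular on $[t_0,t_1]$. Theorem 1 and Lemma 7 give
$$\|\operatorname{Law}(X_{t_1})-\bar\nu_{t_0}P_{t_1-t_0}\|_{TV}\to0.\tag{18}$$

**Step 2: $\nu_t$ almost solves the forward equation.** Let $\mathsf L$ be the generator and put $\varphi=\langle x,hx\rangle/(2T)$. Direct differentiation gives
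$$Te^{-\varphi}(\mathsf L-\partial_t)e^\varphi=\sum_{i\ge1}x_i^2\Big[(\lambda_i-\eta(x))h_i+h_i^2-\frac{\dot h_i}2\Big]+T\operatorname{tr}h-\frac{1-\alpha}N\big(T+\langle x,hx\rangle\big)\langle x,hx\rangle.$$
By (16), $\dot h_i=\dot h_1-2Th_i/v_i$ for $i\ge2$. So for every $i\ge1$, the square bracket equals
$$-(\eta(x)-\lambda_1-h_1)h_i-\dot h_1/2.$$
Also by (16), $\sum_{i\ge1} h_iv_i=-\alpha N\dot h_1/2$. Up to a term independent of $x$, the whole expression therefore equals
$$W=-\Big[\eta(x)-\lambda_1-h_1+(1-\alpha)\frac{T+\Xi}N\Big]\,\Xi,\qquad \Xi=\sum_{i\ge1}h_i(x_i^2-v_i).$$
Let $f_t=d\nu_t/d\pi$. Since $(\mathsf L-\partial_t)f_t$ has $\pi$-mean zero,
$$T(\mathsf L-\partial_t)f_t=(W-\nu_t(W))f_t.$$

We now bound $W$. In the variables $(k,x')$,
$$\Xi={\sum}'(h_i-h_1)(x_i^2-v_i)+h_1N\big(k-\kappa(\lambda_1+h_1)\big).$$
Also $\eta=k$ in (Q), and $\eta=\lambda_1-N^{-1}\sum'(a_ix_i^2-T)$ in (S). So in $L^6(\mathsf G_{J+h})$, the norm of $\Xi$ is at most $C\sqrt N\|h\|$. The norm of the bracket in $W$ is at most $C(N^{-1/2}+\|h\|)$. Lemma 6 and Hölder's inequality give $\nu_t(|W|)\le N^{-3/10+o(1)}$, uniformly on $[t_0,t_1]$.

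The function $f_t$ is smooth and lies in the $L^2(\pi)$ domain of $\mathsf L$. In (Q) this holds because $f_t$ and its derivatives grow at most like $e^{C_N|x|^2}$, while $\pi$ has quartic tails. Differentiate $P_{t_1-t}f_t$ in $t$, and use reversibility and $L^1(\pi)$ contraction:
$$\|\nu_{t_0}P_{t_1-t_0}-\nu_{t_1}\|_{TV}\le\frac1T\int_{t_0}^{t_1}\nu_t(|W|)\,dt\to0.$$
By (18) and Lemma 6, it remains to find the distance between $\mathsf G_J$ and the $g_0$-mixture of $\mathsf G_{J+h(t_1)}$.

**Step 3: the likelihood ratio.** Work at time $t_1$ and under $\mathsf G_J$. Put $\delta_i=a_iv_i/T-1=-\dot y_i/(2T\Phi)$. Then $\max_i|\delta_i|\to0$. The log-likelihood ratio of $\mathsf G_{J+h}$ to $\mathsf G_J$ is
$${\sum}'\Big[\frac{\delta_ig_i^2}{2(1+\delta_i)}-\frac12\log(1+\delta_i)\Big]+\alpha\Big[h_1\sqrt{\frac N{2T}}\,g_*-\frac{Nh_1^2}{4T}\Big].$$
Its part linear in $(\delta,h_1)$ is $-\frac{\sqrt N}{\sqrt8\,T\Phi}\,\zeta(\dot{\mathbf y})$, where
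$$\zeta(\mathbf w)=\frac1{\sqrt{2N}}{\sum}'w_i(g_i^2-1)-\alpha\sqrt T\,w_*g_*$$
satisfies $\mathbb E\zeta(\mathbf w)^2=\|\mathbf w\|^2$.

Since $\|\psi(t)\|^2=\mathcal L(2t)$, (10) shows that the second term of (17) is negligible relative to the first. Also $\Phi_{t_1}\sim\sigma^2g_0^2/(qN)$. So the standard deviation of the linear part is
$$(1+o(1))\,\frac{\gamma N^{3/2}\sqrt{\mathcal L(2t_1)}}{\sqrt2\,Tc_*g_0^2}\longrightarrow\vartheta:=\frac{e^{-2\gamma s}}{g_0^2}.$$
In particular, $\sum'\delta_i^2=O(1)$. By Taylor expansion, the log-likelihood ratio equals
$$\vartheta\zeta_N-\vartheta^2/2+o_{\mathbb P}(1),\qquad \zeta_N=\frac{\zeta(He^{-2Ht_1}\mathbf 1)}{\|He^{-2Ht_1}\mathbf 1\|}.$$
The variable $\zeta_N$ does not depend on $g_0$. Lyapunov's central limit theorem, applied to the linear part, gives $\zeta_N\Rightarrow N(0,1)$.

By a quantile transform, there is a standard Gaussian $g$ on the same space with $\zeta_N-g\to0$ in probability. The likelihood ratio and $e^{\vartheta g-\vartheta^2/2}$ both have mean one. By Scheffé's argument, their difference tends to $0$ in $L^1$.

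Averaging over $g_0$, the required distance converges to
$$\tfrac12\,\mathbb E_g\big|\mathbb E_{g_0}e^{\vartheta g-\vartheta^2/2}-1\big|.$$
This is the total variation distance between the laws of $g+\vartheta$ and $g$. ∎

## 9. Second-order terms for Wigner noise

**Proposition 9.** Let $\mu$ be the semicircle law on $[-2,2]$ and let $\gamma>0$. Suppose that $\lambda_1-\Lambda=O(N^{-c})$, and that $m_N-m=O(N^{-c})$ locally uniformly on $\mathbb C\setminus[-2,2]$. Then
$$t_{\rm rec}=\frac{\log N-\chi\log\log N}{2\gamma}+O(1),\qquad t_{\rm cut}=\frac{3\log N-\chi\log\log N}{4\gamma}+O(1).$$
Here $\chi=0$, $1/2$ or $3/2$ according as $T>\kappa(2)$, $T=\kappa(2)$ or $T<\kappa(2)$.

For spiked GOE the two hypotheses hold with probability tending to one. This follows from the outlier estimate in [9], eigenvalue rigidity [10], and interlacing.

*Proof.* By (3),
$$Te^{2\lambda_1t}\mathcal L(t)=\frac1{2\pi i}\oint\frac{e^{2zt}}{m_N(z)}\,dz,$$
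where the contour is a fixed large rectangle with right side at $z_*+\varepsilon$. Replacing $m_N$ by $m$ costs $O_\varepsilon(N^{-c}e^{2(z_*+\varepsilon)t})$. Taking $\varepsilon$ small shows that $\mathcal L(t)\sim\int e^{-2ut}\omega(du)$ for $t\asymp\log N$.

Now $m(2)=\kappa(2)-T$. If $m(2)<0$, then $\omega$ has an atom at $\gamma$. Otherwise $z_*=2$, and there is no atom at $\gamma$ because $(z-2)/m(z)\to0$ as $z\downarrow2$. In the variable $y=\Lambda-u$, the density of $\omega$ near the edge is then
$$\frac{\sqrt{4-y^2}}{2\pi\,|m(y+i0)|^2}.$$
This has order $(2-y)^{-1/2}$ if $m(2)=0$, and order $(2-y)^{1/2}$ if $m(2)>0$. In all three cases $\mathcal L(t)\asymp t^{-\chi}e^{-2\gamma t}$, and the claim follows. ∎

## References

1. T. Liang, S. Sen, P. Sur, *High-dimensional asymptotics of Langevin dynamics in spiked matrix models*, arXiv:2204.04476.
2. R. Gheissari, C. Grant, T. Yu, *Mixing times of Langevin dynamics for spiked matrix models*, arXiv:2604.20008.
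3. F. Benaych-Georges, R. R. Nadakuditi, *The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices*, Adv. Math. 227 (2011).
4. G. Ben Arous, A. Dembo, A. Guionnet, *Aging of spherical spin glasses*, Probab. Theory Related Fields 120 (2001).
5. A. Bodin, N. Macris, *Rank-one matrix estimation: analytic time evolution of gradient descent dynamics*, arXiv:2105.12257.
6. L. F. Cugliandolo, D. S. Dean, *Full dynamical solution for a spherical spin-glass model*, J. Phys. A 28 (1995).
7. H.-T. Yau, *Relative entropy and hydrodynamics of Ginzburg–Landau models*, Lett. Math. Phys. 22 (1991).
8. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
9. A. Knowles, J. Yin, *The isotropic semicircle law and deformation of Wigner matrices*, Comm. Pure Appl. Math. 66 (2013).
10. L. Erdős, H.-T. Yau, J. Yin, *Rigidity of eigenvalues of generalized Wigner matrices*, Adv. Math. 229 (2012).
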